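\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{R e m a r k}

\numberwithin{equation}{section}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent P r o o f. }

\begin{document}
\sloppy
\title{\sc Daugavet centers that fix no Daugavet space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Daugavet center is an operator $G$ such that $\|G+T\|=\|G\|+\|T\|$ whenever $T$ has rank one. A non-zero Daugavet center is known to be an isomorphism on a copy of $\ell_1$. We observe that its domain and its target space always contain copies of spaces with the Daugavet property. Our main result is that the center itself need not be an isomorphism on such a space, or indeed on any space failing the Radon--Nikod\'ym property. The example is the convolution with an explicit singular measure, acting in $L_1$. We deduce that Shvydkoy's theorem on operators not fixing $\ell_1$ does not extend to operators that fix no Daugavet space: in an equivalent norm with the Daugavet property, $L_1$ carries such an operator $T$ with $\|\Id+T\|=\|T\|-1$.
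\end{abstract}

\section{Introduction}

The Daugavet property of a Banach space $X$ is the validity of the Daugavet equation
\begin{equation}\label{DE}
\|\Id+T\|=1+\|T\|
\end{equation}
for all rank-one operators on $X$. We call spaces with this property Daugavet spaces. The two basic examples are $C[0,1]$ and $L_1[0,1]$. Every Daugavet space contains $\ell_1$ and fails the Radon--Nikod\'ym property (RNP) \cite{KSSW}; see \cite{Wer,book} for the general theory.

One of the central tasks of this theory is to find out how large an operator must be in order to violate (\ref{DE}). Size is usually measured by the subspaces that the operator \emph{fixes}, that is, on which it is bounded below. An operator on $C[0,1]$ or on $L_1[0,1]$ that violates (\ref{DE}) fixes a copy of the whole space (see \cite{WW,Wer}). In an arbitrary Daugavet space it fixes a copy of $\ell_1$, by a theorem of Shvydkoy \cite{Shv}.

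Bosenko and Kadets \cite{BK} passed from the identity to general operators. They call $G\colon X\to Y$ a \emph{Daugavet center} if $\|G+T\|=\|G\|+\|T\|$ for each rank-one $T\colon X\to Y$, and they prove that a non-zero center fixes a copy of $\ell_1$ \cite[Theorem 2.12]{BK}. Since $\ell_1$ has the RNP, it carries no trace of the Daugavet property. So in both theorems one expects that much more is fixed.

This expectation is supported by the recent isomorphic description of separable Daugavet spaces.

\begin{thm}[{Hamad \cite[Theorem 1.1, Corollary 1.2]{Ham}}]\label{ham}
A separable Banach space is isomorphic to a Daugavet space if and only if it has a non-empty bounded convex subset $A$ such that from every sequence of slices of $A$ one can select points forming a sequence equivalent to the canonical basis of $\ell_1$. In particular, this holds for every separable space containing a copy of a Daugavet space.
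\end{thm}

It follows easily that if $G\colon X\to Y$ is a non-zero center, then both $X$ and $Y$ contain copies of Daugavet spaces (Proposition \ref{both}). Thus two questions arise. Does every non-zero Daugavet center fix a copy of a Daugavet space? On a Daugavet space, does (\ref{DE}) hold for every operator that fixes no such copy? For spaces isomorphic to $C[0,1]$ both answers are positive (Proposition \ref{C01}). The purpose of this paper is to show that both are negative for spaces isomorphic to $L_1$, in a strong sense. Our main result is the following.

\begin{thm}\label{main}
There are a compact metrizable abelian group $\Gamma$ and a probability measure $\varrho$ on $\Gamma$ such that the operator $G\colon L_1(\Gamma)\to L_1(\Gamma)$, $Gf=\varrho*f$, is a Daugavet center, and every subspace fixed by $G$ has the RNP and the Schur property.
\end{thm}

Here $L_1(\Gamma)$ has its usual norm. From $G$ we obtain an operator for which $\|\Id+T\|$ is as small as the triangle inequality allows.

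\begin{thm}\label{main2}
There are a Daugavet space $X$ isomorphic to $L_1[0,1]$ and an operator $T\colon X\to X$ such that every subspace fixed by $T$ has the RNP and the Schur property, and
$$
\|T\|=4,\qquad \|\Id+T\|=3 .
$$
\end{thm}

The closest earlier example known to us is Cost\'e's (see \cite{DU}): convolution with a singular measure whose Fourier transform vanishes at infinity is a non-representable Dunford--Pettis operator. Our $G$ is of this type, and this accounts for the Schur property in Theorem \ref{main}. It does not account for the RNP. Indeed, $L_1$ has Schur subspaces without the RNP (Bourgain and Rosenthal \cite{BR}), and even Schur subspaces with the Daugavet property (Kadets and Werner \cite{KW}). The main work is to exclude all subspaces of this kind. We do not obtain a description of the centers that do fix a Daugavet space.

The paper is organized as follows. Section \ref{sec2} contains the positive statements mentioned above, which are short consequences of known theorems. In Section \ref{sec3} we construct $G$, $X$ and $T$ and verify their isometric properties. In Section \ref{sec4} we prove that the fixed subspaces have the RNP.

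All spaces are real, and subspaces are closed. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$. A slice of a bounded set $A$ is a non-empty intersection of $A$ with an open half-space. An operator $U\colon L_1[0,1]\to Z$ is representable if $Ug=\int g(\tau)z_\tau\,d\tau$ for a bounded strongly measurable function $\tau\mapsto z_\tau\in Z$. The space $Z$ has the RNP if and only if all such operators are representable \cite{DU}. The symbol $[\,\cdot\,]$ around a statement stands for $1$ if the statement is true and for $0$ otherwise.

\section{Subspaces attached to a Daugavet center}\label{sec2}

We need two facts from \cite{BK}.

\begin{lemma}[{\cite[Theorem 2.1, Lemma 2.11]{BK}}]\label{bk}
Let $G\colon X\to Y$, $\|G\|=1$.
\begin{enumerate}
\item[\rm(a)] $G$ is a Daugavet center if and only if $\sup_{x\in S}\|y+Gx\|=2$ for every $y\in S_Y$ and every slice $S$ of $B_X$.
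\item[\rm(b)] If $G$ is a Daugavet center, $Y_0\subset Y$ is finite-dimensional and $\eps>0$, then every slice of $B_X$ contains an $x$ such that $\|y+tGx\|\ge(1-\eps)(\|y\|+|t|)$ for all $y\in Y_0$, $t\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{prop}\label{both}
If $G\colon X\to Y$ is a non-zero Daugavet center, then each of the spaces $X$, $Y$ contains an isomorphic copy of a Daugavet space.
\end{prop}

\pf
Let $\|G\|=1$. For $y\in Y$ and $\eps>0$ the set
$$
A(y,\eps)=\{z\in B_X\colon \|y+Gz\|>\|y\|+1-\eps\}
$$
meets every slice of $B_X$, so its closed convex hull is $B_X$. Hence we can choose countable $\mathbb Q$-linear subsets $D_1\subset D_2\subset\dots$ of $X$ such that
$$
D_n\cap B_X\subset\overline{\rm conv}\bigl(A(y,1/k)\cap D_{n+1}\bigr)\qquad (y\in G(D_n),\ k\in\mathbb N).
$$
Let $X_1$ be the closure of $\bigcup D_n$ and $Y_1=\overline{G(X_1)}$. By density, every slice of $B_{X_1}$ meets $A(y,\eps)$ for all $y\in Y_1$ and $\eps>0$. So $G\colon X_1\to Y_1$ is a center of norm one between separable spaces.

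Given slices $S_n$ of $B_{X_1}$, repeated use of Lemma \ref{bk}(b) yields $x_n\in S_n$ with
$$
\Bigl\|\sum t_nx_n\Bigr\|\ge\Bigl\|\sum t_nGx_n\Bigr\|\ge\frac12\sum|t_n|
$$
for all finite sequences of scalars. The preimage in $B_{X_1}$ of a slice of $G(B_{X_1})$ contains a slice. Therefore Theorem \ref{ham} applies to $B_{X_1}\subset X_1$ and to $G(B_{X_1})\subset Y_1$.
\smallskip

\begin{prop}\label{C01}
Let $X$ be isomorphic to $C[0,1]$. Then every non-zero Daugavet center defined on $X$ fixes a copy of $C[0,1]$. If $X$ is a Daugavet space, the same is true of every operator on $X$ that violates {\rm(\ref{DE})}.
\end{prop}

\pf
In both cases the operator fixes a copy of $\ell_1$, by \cite{BK} and \cite{Shv} respectively. So its adjoint has non-separable range. By Rosenthal's theorem \cite{Ros}, an operator defined on $C[0,1]$ whose adjoint has non-separable range fixes a copy of $C[0,1]$.

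\section{Two examples}\label{sec3}

Put
\begin{equation}\label{param}
K_n=\prod_{k=1}^n2^{k4^k},\qquad \beta_n=\frac1{8^n(4^n+1)K_n},
\end{equation}
and choose odd primes $p_n$ with
\begin{equation}\label{primes}
p_n\ge\frac{2^n(4^n+1)}{\beta_n}.
\end{equation}
Let $\Gamma=\prod_{n\ge1}\mathbb Z_{p_n}$, where $\mathbb Z_p=\mathbb Z/p\mathbb Z$, and let $\lambda$ be its Haar probability measure. We regard $L_1=L_1(\Gamma)$ as a subspace of the space $M(\Gamma)$ of signed Borel measures with the total variation norm. A \emph{cylinder of length $n$} is a set $Q$ obtained by prescribing the first $n$ coordinates. Put
$$
e_Q=\frac{\one_Q}{\lambda(Q)},\qquad P_n\nu=\sum_Q\nu(Q)e_Q\quad(\nu\in M(\Gamma)),
$$
where the sum is over the cylinders of length $n$. Then $(P_n\nu)$ is a martingale, and $\|P_n\nu\|_1$ increases to $\|\nu\|$.

Let $\chi_n$ be the Legendre symbol modulo $p_n$, with $\chi_n(0)=0$. The function $\kappa_n=1+\chi_n$ is a probability density on $\mathbb Z_{p_n}$, and its support has measure $(p_n+1)/(2p_n)\le2/3$. Let $\varrho$ be the product of the measures with densities $\kappa_n$. From now on
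$$
G\nu=\varrho*\nu .
$$
This is a positive operator of norm one on $M(\Gamma)$ and on $L_1$. Clearly
\begin{equation}\label{PG}
(P_nG\nu)(t)=\int_\Gamma\prod_{k\le n}\kappa_k(t_k-\omega_k)\,d\nu(\omega).
\end{equation}

\begin{lemma}\label{energy}
For every $\nu\in M(\Gamma)$
$$
\|P_nG\nu\|_2^2=\iint R_n(\omega,\omega')\,d\nu(\omega)\,d\nu(\omega'),
$$
where
$$
R_n(\omega,\omega')=\prod_{k\le n}\Bigl(1+[\omega_k=\omega_k']-\frac1{p_k}\Bigr)\ge0 .
$$
If $\omega_k\ne\omega_k'$ for all $k$ with $j<k\le n$, then $R_n(\omega,\omega')\le2^j$.
\end{lemma}

\pf
The Legendre symbol $\chi$ modulo $p$ has mean zero and satisfies
\begin{equation}\label{leg}
\frac1p\sum_{t\in\mathbb Z_p}\chi(t-a)\chi(t-b)=[a=b]-\frac1p .
\end{equation}
For $a=b$ this is obvious. For $a\ne b$ the quotient $(t-a)/(t-b)$, $t\neq b$, takes every value except $1$ exactly once, so the sum equals $-\chi(1)=-1$. It remains to square (\ref{PG}) and integrate in $t$.
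\smallskip

\begin{prop}\label{center}
The operator $G\colon L_1\to L_1$ is a Daugavet center, and every subspace fixed by $G$ has the Schur property.
\end{prop}

\pf
Let $\varphi\in S_{L_\infty}$ and $\eps>0$. Since $P_n\varphi\to\varphi$ almost everywhere, there are a sign $s$ and cylinders $Q_n$ of length $n$ such that
\begin{equation}\label{deep}
\int\varphi\cdot se_{Q_n}\,d\lambda>1-\eps\quad\text{for all large }n .
\end{equation}
The function $Ge_{Q_n}$ is a probability density whose support has measure at most $(2/3)^n$. Hence $\|y+sGe_{Q_n}\|_1\to2$ for every $y\in S_{L_1}$, and Lemma \ref{bk}(a) applies.

By (\ref{leg}) the non-trivial Fourier coefficients of $\kappa_n$ have modulus $p_n^{-1/2}$. So $\widehat\varrho$ vanishes at infinity and $G$ is compact on $L_2$. A weakly null sequence in $L_1$ is uniformly integrable, so for each $\eps>0$ it lies within $\eps$ of a bounded subset of $L_\infty$. Its image under $G$ is therefore relatively compact, and hence norm null. This gives the second assertion.
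\bigskip

In the usual norm of $L_1$ the operator $G$ satisfies (\ref{DE}). To obtain an operator that violates it, we build $G$ into the norm. Define $J_1,J_2,J_3\colon L_1\to L_1\oplus L_1$ by
$$
J_1f=(f,0),\qquad J_2f=\tfrac13(f,4Gf),\qquad J_3f=(0,f).
$$
Let $X$ be $L_1\oplus L_1$ with the norm
$$
\|x\|_X=\inf\Bigl\{\sum_{i=1}^3\|f_i\|_1\colon x=\sum_{i=1}^3J_if_i\Bigr\}.
$$
We have $\frac35(\|u\|_1+\|v\|_1)\le\|(u,v)\|_X\le\|u\|_1+\|v\|_1$, so $X$ is isomorphic to $L_1[0,1]$. The ball $B_{X^*}$ consists of the pairs $(\varphi,\psi)\in L_\infty\oplus L_\infty$ such that almost everywhere
\begin{equation}\label{dual}
|\varphi|\le1,\qquad|\varphi+4G^*\psi|\le3,\qquad|\psi|\le1 .
\end{equation}
Here $G^*$ is the convolution with the reflected measure. In particular it preserves constants and is a contraction for the $L_1$-norm as well.

\begin{thm}\label{space}
The space $X$ has the Daugavet property. The operator $T(u,v)=(0,4Gu)$ on $X$ satisfies $\|T\|=4$ and $\|\Id+T\|=3$.
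\end{thm}

\pf
Fix $y\in S_X$, $x^*\in S_{X^*}$ and $\eps>0$. Choose $i$ with $\|J_i^*x^*\|_\infty=1$. By (\ref{deep}) there are a sign $s$ and cylinders $Q_n$ of length $n$ such that $x_n=J_ie_{Q_n}\in B_X$ satisfies $x^*(sx_n)>1-\eps$ for large $n$. By Lemma \ref{bk}(a), applied to the identity, it suffices to prove that $\|sy+x_n\|_X\to2$.

Let $(\varphi,\psi)\in B_{X^*}$ take the value $1$ at $sy$. We modify this functional so that it also takes the value $1$ at $x_n$. Put $(a,b)=(1,0)$ if $i=1$, and $(a,b)=(-1,1)$ if $i=2$ or $i=3$. The constant pair $(a,b)$ satisfies (\ref{dual}) and takes the value $1$ at $x_n$. Let
$$
S_n=Q_n\cup\operatorname{supp}Ge_{Q_n},\qquad \psi_n=b\one_{S_n}+\psi\one_{\Gamma\setminus S_n},\qquad \xi_n=G^*\psi_n .
$$
Then $\lambda(S_n)\to0$ and $|\xi_n|\le1$. If $f$ is supported in $Q_n$, then $Gf$ is supported in $S_n$. Hence $\xi_n=b$ on $Q_n$.

Put $\varphi_n=a$ on $Q_n$. For $\omega\notin Q_n$ let $\varphi_n(\omega)$ be the point of the interval $[-3-4\xi_n(\omega),\,3-4\xi_n(\omega)]$ nearest to $\varphi(\omega)$. This interval contains $-\xi_n(\omega)$, so $\varphi_n(\omega)$ lies between $\varphi(\omega)$ and $-\xi_n(\omega)$. Thus $|\varphi_n|\le1$, and the pair $(\varphi_n,\psi_n)$ satisfies (\ref{dual}). It takes the value $1$ at $x_n$, because $\varphi_n=a$ on $Q_n$ and $\psi_n=b$ on $S_n$.

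Since $(\varphi,\psi)$ satisfies (\ref{dual}), outside $Q_n$ we have $|\varphi_n-\varphi|\le4|G^*(\psi_n-\psi)|$. Consequently
$$
\|\psi_n-\psi\|_1\le2\lambda(S_n),\qquad\|\varphi_n-\varphi\|_1\le10\lambda(S_n).
$$
All these functions are uniformly bounded, so $(\varphi_n,\psi_n)\to(\varphi,\psi)$ in the weak$^*$ topology. Therefore
$$
\|sy+x_n\|_X\ge\langle(\varphi_n,\psi_n),sy\rangle+1\to2 ,
$$
and $X$ has the Daugavet property.

The norm of an operator $A$ on $X$ is $\max_i\|AJ_i\|$. We have
$$
TJ_1=4J_3G,\qquad TJ_2=\tfrac43J_3G,\qquad TJ_3=0,\qquad (\Id+T)J_1=3J_2 .
$$
So $\|T\|\le4$ and $\|\Id+T\|\le\max\{3,\frac73,1\}=3$. The constant pair $(-1,1)\in B_{X^*}$ takes the value $4$ at $TJ_1\one$. Hence $\|T\|=4$, and then $\|\Id+T\|=3$ by the triangle inequality.

\section{The main result}\label{sec4}

The idea is that $G$ smooths out a measure unless a noticeable part of its mass is tied, at arbitrarily late coordinates, to very few values. Given a non-representable operator with values in a fixed subspace, we shall mix its measures with random weights. The mixture will be concentrated on a set of small Haar measure, but spread over so many values of each coordinate that $G$ does not notice the concentration.

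\begin{definition}
Let $\nu\in M(\Gamma)$, $\|\nu\|\le1$. The set of \emph{heavy values} of $\nu$ at the $n$-th coordinate is
$$
H_n(\nu)=\bigl\{c\in\mathbb Z_{p_n}\colon|\nu|\{\omega_n=c\}>4^{-n}\bigr\}.
$$
We put
$$
E_m(\nu)=\{\omega\colon\omega_n\in H_n(\nu)\text{ for some }n>m\},\qquad
\theta(\nu)=\inf_m|\nu|(E_m(\nu)).
$$
The set $E_{m,M}(\nu)$ is defined as $E_m(\nu)$, with $m<n\le M$ in place of $n>m$.
\end{definition}

Note that $H_n(\nu)$ has at most $4^n$ elements.

\begin{lemma}\label{light}
If $\|\nu\|\le1$ and $\theta(\nu)=0$, then $G\nu\in L_1$.
\end{lemma}

\pf
Let $\nu^m$ be the restriction of $\nu$ to $\Gamma\setminus E_m(\nu)$. For $k>m$ we have $|\nu^m|\{\omega_k=c\}\le4^{-k}$ for all $c$, and so
$(|\nu^m|\times|\nu^m|)\{\omega_k=\omega_k'\}\le4^{-k}$.
By Lemma \ref{energy}, $R_n\le2^m+\sum_{k>m}2^k[\omega_k=\omega_k']$, and hence
$$
\|P_nG\nu^m\|_2^2\le2^m+\sum_{k>m}2^{-k}\qquad(n\in\mathbb N).
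$$
The martingale $(P_nG\nu^m)_n$ is bounded in $L_2$, so $G\nu^m\in L_2\subset L_1$. Finally, $\|G\nu-G\nu^m\|\le|\nu|(E_m(\nu))\to0$, and $L_1$ is closed in $M(\Gamma)$.
\bigskip

The next lemma is the standard representation of operators between $L_1$-spaces by random measures (see \cite{Kal}).

\begin{lemma}\label{kernel}
Let $U\colon L_1[0,1]\to L_1$, $\|U\|\le1$. There are measures $\nu_\tau\in M(\Gamma)$, $\|\nu_\tau\|\le1$, such that for every Borel set $F\subset\Gamma$ the functions $\tau\mapsto\nu_\tau(F)$ and $\tau\mapsto|\nu_\tau|(F)$ are measurable and
\begin{equation}\label{rep}
(Ug)(F)=\int_0^1g(\tau)\nu_\tau(F)\,d\tau\qquad(g\in L_1[0,1]).
\end{equation}
If $\lambda(F)=0$, then $|\nu_\tau|(F)=0$ for almost all $\tau$.
\end{lemma}

\pf
There are only countably many cylinders. So for almost all $\tau$ the formula $\nu_\tau(Q)=(U^*\one_Q)(\tau)$ defines an additive function of variation at most one on the clopen sets, and thus a measure. For the remaining $\tau$ put $\nu_\tau=0$. Measurability and (\ref{rep}) hold for clopen $F$, and they extend to Borel sets by the monotone class theorem. If $\lambda(F)=0$, then (\ref{rep}) shows that for almost all $\tau$ we have $\nu_\tau(F\cap Q)=0$ for every cylinder $Q$. This means that $|\nu_\tau|(F)=0$.
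\bigskip

We come to the key step. It rests on a second moment computation for a likelihood ratio, a device familiar from probabilistic combinatorics.

\begin{lemma}\label{key}
Let $U$ and $\nu_\tau$ be as in Lemma \ref{kernel}. Suppose that for some $\delta>0$ we have $\|Gh\|_1\ge\delta\|h\|_1$ for all $h$ in the range of $U$. Then $\theta(\nu_\tau)=0$ for almost all $\tau$.
\end{lemma}

\pf
Each map $\tau\mapsto H_n(\nu_\tau)$ is measurable and takes finitely many values, so $\tau\mapsto\theta(\nu_\tau)$ is measurable. Assume that $\theta(\nu_\tau)\ge\alpha>0$ on a set of positive measure. The norm of a measure $\nu$ is the supremum of $\int\varphi\,d\nu$ over the countable family of continuous functions $\varphi\colon\Gamma\to\{-1,1\}$. Hence there are one such function $\varphi$ and a set $B\subset[0,1]$ of positive measure with
$$
\theta(\nu_\tau)\ge\alpha,\qquad\int\varphi\,d\nu_\tau\ge\|\nu_\tau\|-\frac\alpha4\qquad(\tau\in B).
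$$
The measure $|\nu_\tau|-\varphi\nu_\tau$ is positive and has mass at most $\alpha/4$. So for all Borel $W\subset\Gamma$
\begin{equation}\label{sign}
\int_W\varphi\,d\nu_\tau\ge|\nu_\tau|(W)-\frac\alpha4\qquad(\tau\in B).
\end{equation}
Let $\pi$ be the normalized Lebesgue measure on $B$, and let $\sigma=\int|\nu_\tau|\,d\pi(\tau)$. Then $\sigma(\Gamma)\le1$, and $\sigma\ll\lambda$ by Lemma \ref{kernel}.

\smallskip
\emph{Step 1: removing the common values.}
Let $C_n$ be the set of those $c\in\mathbb Z_{p_n}$ for which
$$
\pi\{\tau\colon c\in H_n(\nu_\tau)\}>\beta_n\quad\text{or}\quad\sigma\{\omega_n=c\}>\beta_n .
$$
When summed over $c$, the two left-hand sides give at most $4^n$ and $1$ respectively. So $|C_n|\le(4^n+1)/\beta_n\le2^{-n}p_n$ by (\ref{primes}). The set
$$
F_m=\{\omega\colon\omega_n\in C_n\text{ for some }n>m\}
$$
therefore has $\lambda(F_m)\le2^{-m}$, and
\begin{equation}\label{small}
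\sigma(F_m)\to0\qquad(m\to\infty).
\end{equation}

Fix $m$. By monotone convergence there is $M>m$ with
\begin{equation}\label{mass}
\int|\nu_\tau|(E_{m,M}(\nu_\tau))\,d\pi(\tau)\ge\frac{3\alpha}4 .
\end{equation}
Put $L_k(\tau)=H_k(\nu_\tau)\setminus C_k$ for $m<k\le M$, and $L_k(\tau)=\emptyset$ for $k>M$. Denote by $\nu'_\tau$ and $\sigma'$ the restrictions of $\nu_\tau$ and $\sigma$ to $\Gamma\setminus F_m$. For all $k>m$ we have
\begin{equation}\label{coll}
\begin{aligned}
(\pi\times\pi)\{(\tau,\tau')\colon L_k(\tau)\cap L_k(\tau')\ne\emptyset\}&\le4^k\beta_k,\\
(\sigma'\times\sigma')\{(\omega,\omega')\colon\omega_k=\omega_k'\}&\le\beta_k .
\end{aligned}
\end{equation}
Indeed, for fixed $\tau$ each of the at most $4^k$ elements of $L_k(\tau)$ belongs to $L_k(\tau')$ with $\pi$-probability at most $\beta_k$. Also, $\sigma'\{\omega_k=c\}\le\beta_k$ for every $c$.

\smallskip
\emph{Step 2: a random element of the range.}
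For $m<k\le M$ let $\Phi_k$ be a random subset of $\mathbb Z_{p_k}$ containing each element with probability $2^{-k}$, all choices being independent. This is a finite probability space, and $\EE$ will denote the expectation on it. Define
$$
g(\tau)=\prod_{m<k\le M}2^{k|L_k(\tau)|}\,[L_k(\tau)\subset\Phi_k],\qquad
h=\int(g(\tau)-1)\,\nu_\tau\,d\pi(\tau).
$$
For every outcome $g$ is bounded and measurable, so by (\ref{rep}) $h$ belongs to the range of $U$. For all $\tau,\tau'\in B$ we have $g(\tau)\ge0$, $\EE g(\tau)=1$ and
\begin{equation}\label{cov}
\gamma(\tau,\tau'):=\EE\bigl((g(\tau)-1)(g(\tau')-1)\bigr)
=\prod_{m<k\le M}2^{k|L_k(\tau)\cap L_k(\tau')|}-1\ge0 .
\end{equation}

\smallskip
\emph{Step 3: $h$ is large.}
Let $W=\{\omega\colon\omega_k\in\Phi_k\text{ for some }k,\ m<k\le M\}$. A given point belongs to $W$ with probability at most $2^{-m}$, so $\EE\sigma(W)\le2^{-m}$. If $g(\tau)\ne0$, then $W\supset E_{m,M}(\nu_\tau)\setminus F_m$. Hence by (\ref{sign})
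$$
\|h\|_1\ge\int_W\varphi h\,d\lambda
\ge\int g(\tau)\Bigl(|\nu_\tau|(E_{m,M}(\nu_\tau))-|\nu_\tau|(F_m)-\frac\alpha4\Bigr)d\pi(\tau)-\sigma(W).
$$
The expression in large parentheses is not random. Taking expectations and using (\ref{mass}), we obtain
\begin{equation}\label{lower}
\EE\|h\|_1\ge\frac\alpha2-\sigma(F_m)-2^{-m}.
\end{equation}

\smallskip
\emph{Step 4: $Gh$ is small.}
Put $h'=h\one_{\Gamma\setminus F_m}=\int(g(\tau)-1)\nu'_\tau\,d\pi(\tau)$. Then
\begin{equation}\label{rest}
\EE\|h-h'\|_1\le\EE\int(g(\tau)+1)\,|\nu_\tau|(F_m)\,d\pi(\tau)=2\sigma(F_m).
\end{equation}
We claim that for all $n$, $\tau$, $\tau'$, $\omega$, $\omega'$
\begin{equation}\label{point}
\gamma(\tau,\tau')R_n(\omega,\omega')\le
\sum_{k>m}2^kK_k\bigl([L_k(\tau)\cap L_k(\tau')\ne\emptyset]+[\omega_k=\omega_k']\bigr).
\end{equation}
If all the intersections $L_k(\tau)\cap L_k(\tau')$ are empty, the left-hand side vanishes by (\ref{cov}). Otherwise let $j$ be the largest index with $m<j\le\max\{M,n\}$ for which $L_j(\tau)\cap L_j(\tau')\ne\emptyset$ or $\omega_j=\omega_j'$. Then $\gamma(\tau,\tau')\le K_j$ by (\ref{cov}) and (\ref{param}), and $R_n(\omega,\omega')\le2^j$ by Lemma \ref{energy}. This proves (\ref{point}).

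Now Lemma \ref{energy}, (\ref{point}), (\ref{coll}) and (\ref{param}) give
\begin{align*}
\EE\|P_nGh'\|_2^2
&=\iint\gamma(\tau,\tau')\Bigl(\iint R_n\,d\nu'_\tau\,d\nu'_{\tau'}\Bigr)d\pi(\tau)\,d\pi(\tau')\\
&\le\sum_{k>m}2^kK_k(4^k+1)\beta_k=\sum_{k>m}4^{-k}\le4^{-m}.
\end{align*}
Thus $\EE\|P_nGh'\|_1\le2^{-m}$ for all $n$, and so $\EE\|Gh'\|_1\le2^{-m}$. Together with (\ref{rest}) this yields
\begin{equation}\label{upper}
\EE\|Gh\|_1\le2\sigma(F_m)+2^{-m}.
\end{equation}

By (\ref{lower}), (\ref{upper}) and the hypothesis of the lemma, for every $m$
$$
\delta\Bigl(\frac\alpha2-\sigma(F_m)-2^{-m}\Bigr)\le2\sigma(F_m)+2^{-m}.
$$
For large $m$ this contradicts (\ref{small}).
\bigskip

\textbf{Proof of the main theorem} (Theorem \ref{main}).
In view of Proposition \ref{center}, we only have to show that a subspace $Z\subset L_1$ fixed by $G$ has the RNP. Let $U\colon L_1[0,1]\to Z$, $\|U\|\le1$, and let $\nu_\tau$ be the measures from Lemma \ref{kernel}. By Lemmas \ref{key} and \ref{light}, $f_\tau:=G\nu_\tau$ belongs to $L_1$ for almost all $\tau$. The functions $\tau\mapsto P_nf_\tau$ are measurable, have finite-dimensional range and converge to $f_\tau$ in norm. So $\tau\mapsto f_\tau$ is bounded and strongly measurable. Moreover,
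$$
GUg=\int_0^1g(\tau)f_\tau\,d\tau\qquad(g\in L_1[0,1]),
$$
since by (\ref{PG}) and (\ref{rep}) the two sides agree on cylinders.

By the Lebesgue differentiation theorem, $f_\tau$ belongs to the closed subspace $G(Z)$ for almost all $\tau$. The function $\tau\mapsto(G|_Z)^{-1}f_\tau$ then represents $U$. Hence $Z$ has the RNP.
\bigskip

\textbf{Proof of Theorem \ref{main2}.}
Take $X$ and $T$ from Theorem \ref{space}, and let $T$ fix a subspace $Z$. Then for some $\delta>0$
$$
\|u\|_1\ge\|Gu\|_1\ge\delta(\|u\|_1+\|v\|_1)\qquad((u,v)\in Z).
$$
So the map $(u,v)\mapsto u$ is an isomorphism of $Z$ onto a subspace of $L_1$ fixed by $G$, and Theorem \ref{main} applies.
\bigskip

Theorem \ref{ham} allows us to transfer the example to many other spaces. The next statement should be compared with Proposition \ref{C01}.

\begin{cor}
Every separable Banach space $E$ containing a complemented copy of $L_1[0,1]$ has an equivalent norm with the Daugavet property in which $\|\Id+T\|=\|T\|-1$ for an operator $T$ that fixes no copy of a Daugavet space.
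\end{cor}

\pf
By Theorem \ref{ham} we may assume that $E$ is a Daugavet space. Since $L_1[0,1]$ is isomorphic to its square, $E$ is isomorphic to $X\oplus_1E$, where $X$ is the space from Theorem \ref{main2}. An $\ell_1$-sum of two Daugavet spaces is a Daugavet space (see, for instance, \cite[Lemma 3.3]{BK}). The operator $T\oplus0$ on this sum has norm $4$, and $\|\Id+T\oplus0\|=3$. Every subspace fixed by it is isomorphic to a subspace fixed by $T$. Such a subspace has the RNP, and so it is not isomorphic to a Daugavet space.

\end{document}
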